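# Domain wall creep in ferroelectric films with columnar defects: exponents 1/4 and 5/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy ion irradiation lowers the creep exponent $\mu$ of domain walls in epitaxial Pb(Zr$_{0.2}$Ti$_{0.8}$)O$_3$ films. We study a lattice model of a two-dimensional wall in a film of thickness $h$ threaded by random columnar defects. For a small driving force $f$ and low temperature, we prove from the stochastic dynamics that the activation energy is $f^{-5/4}\min(fh,\gamma)$, up to powers of the logarithm of the sample size. Here $\gamma$ is the energy of a step on the wall. Thin films therefore have $\mu=1/4$, while thick films have $\mu=5/4$, which exceeds both the Miller–Weinreich exponent and the usual scaling estimates for a disordered wall. The crossover occurs at $f\sim\gamma/h$. No scaling hypothesis on the barriers is used.

## I. Introduction

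Ferroelectric devices require domain walls that move under a writing field and otherwise stay in place. At low fields the motion is a creep process, with velocity $v\propto e^{-U/T}$ and barrier $U\propto f^{-\mu}$. The force $f$ is proportional to the electric field, and we set $k_B=1$. Nucleation of steps in the periodic potential of the crystal gives $\mu=1$ [1]. For a wall of dimension $d$ and roughness exponent $\zeta$ in point disorder, scaling and renormalization arguments give $\mu=(d-2+2\zeta)/(2-\zeta)$ [2]. With random bond disorder this is $1/4$ for a line and about $1/2$ for a sheet.

Paruch, Giamarchi, Tybell and Triscone [3] attributed the creep in their films to disorder. They also found that irradiation tracks reduce $\mu$ from 0.62–0.69 to 0.38–0.5. They left the mechanism open, suggesting among other possibilities that defects crossing the film make the wall behave more like a line.

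Later roughness measurements supported random bond pinning [4], and a dimensional crossover of creep was observed in magnetic films [5]. Numerical work has described the creep of a line as an ordered sequence of metastable states [6].

For columnar disorder, renormalization studies have addressed the statics and the response to a tilt. They show that the defects generate an energy linear in the tilt, that is, a step energy [7]. The energy of such a wall also has the form of the Euclidean action of a massive string. The scaling estimate for that problem gives $\mu=2\zeta/(2-\zeta)=1$ at $\zeta=2/3$, although Gorokhov, Fisher and Blatter warned that intermediate scales might invalidate it [8].

In this paper we determine the creep law when the lattice, the columnar disorder and the finite thickness act together. The thin film limit confirms the suggestion of Ref. [3] within the model. The thick film exponent $5/4$ is, to our knowledge, new.

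## II. Film model and wall dynamics

The plane of the film consists of sites $(x,y)$ with $x+y$ even. The coordinate $x$ is periodic with even period $N$. Each site carries a defect of depth $w(x,y)$, the same in all $h$ layers. The depths are independent exponential variables of mean one.

In one layer the wall is a *line*: a sequence of sites $(x,u(x))$ with $u\ge0$ and $|u(x+1)-u(x)|=1$. Raising one height by 2 switches one *cell*. The area between two lines, counted in cells, is $|u'-u|=\frac12\sum_x|u'(x)-u(x)|$. If $u\le u'$, one can pass from $u$ to $u'$ by adding single cells. Under a force $F$ a line has energy

$$H_F(u)=-\sum_x w(x,u(x))-\frac F2\sum_x u(x).$$

A wall $\mathbf u=(u_1,\dots,u_h)$ has energy

$$\mathcal H(\mathbf u)=\sum_{z=1}^hH_f(u_z)+\sum_{z=1}^{h-1}\sum_x\phi\Big(\frac{u_{z+1}(x)-u_z(x)}2\Big).$$

The coupling $\phi$ is any finite, even, convex function on the integers with $\phi(0)=0$ and $\phi(1)=\gamma>0$. This includes harmonic elasticity $\gamma n^2$ and solid-on-solid coupling $\gamma|n|$.

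Each height attempts each of the moves $\pm2$ at rate one. An allowed move is accepted with probability $\min(1,e^{-\beta\Delta\mathcal H})$, where $\beta=1/T$. The wall starts in its lowest configuration. We denote by $\tau$ the mean time until all heights are at least $N$, so that $v=N/\tau$.

Two elementary properties will be used. First, with $\vee$ and $\wedge$ the pointwise maximum and minimum,

$$H_F(u\vee u')+H_F(u\wedge u')=H_F(u)+H_F(u').\tag{1}$$

Second, two walls driven by the same random numbers remain ordered, a stochastic form of the no-passing rule [9]. Indeed, where they touch, an upward move allowed for the lower wall is allowed for the upper one, and costs it no more by convexity of $\phi$. Downward moves are symmetric. In particular, imposing a floor can only raise the wall, and imposing a ceiling can only lower it.

## III. Creep law and thickness crossover

Set $\varepsilon=\min(fh,\gamma)$. Our result is the following.

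*There is $f_0>0$, depending only on $\gamma$, with this property. Let $f\le f_0$ and $f^{-1}\le N\le\exp(f^{-1/20})$. Then, with probability at least $1-1/N$ over the defects,*

$$(\ln N)^{-6}\ \le\ \frac{T\ln\tau}{f^{-5/4}\min(fh,\gamma)}\ \le\ (\ln N)^3\tag{2}$$

*for every thickness $1\le h\le N$ and every temperature*

$$0<T\le\frac{\varepsilon}{16\ln N}.\tag{3}$$

If $N$ is at most a fixed power of $1/f$, this reads

$$T\ln\frac1v=\begin{cases}h\,f^{-1/4+o(1)},&h\le\gamma/f,\\[2pt] \gamma\,f^{-5/4+o(1)},&h\ge\gamma/f.\end{cases}$$

For thick films, condition (3) is mild. With $N\le f^{-2}$, a fixed low temperature is allowed throughout the window $e^{-\gamma/(32T)}\le f\le f_0$.

The physical picture is simple. A pinned line must sweep an area $A\approx f^{-5/4}$ before it gains energy. Each swept cell either crosses the whole film, at an average cost of order $fh$, or ends on a step inside the film, at cost $\gamma$.

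Section IV turns this picture into inequalities for an arbitrary columnar potential. Section V determines $A$ for the random one.

## IV. Domain wall creep in a fixed columnar potential

In this section we assume only (3), $N\ge4$, $h\le N$, and $0\le w\le\lambda$ for some number $\lambda$ up to height $3N$. All walls considered lie below this height, so at most $2N^2$ cells are involved.

### A. Entropy of the steps

For a set of layers $Z\subset\{1,\dots,h\}$, let $|\partial Z|$ count the $z<h$ for which exactly one of $z,z+1$ lies in $Z$. Define

$$e(Z)=\tfrac f2|Z|+\gamma|\partial Z|.$$

Every nonempty $Z$ has $e(Z)\ge\varepsilon/2$. A set is determined by its boundary up to complementation, so (3) gives

$$\sum_Ze^{-\beta e(Z)/2}\le1+e^{-\beta fh/4}+2\big[(1+e^{-\beta\gamma/2})^h-1\big]\le1+2N^{-4}.$$

Assigning a set $Z_c$ to every cell $c$, we obtain

$$\sum_{(Z_c)}\exp\Big[-\frac\beta2\sum_ce(Z_c)\Big]\le(1+2N^{-4})^{2N^2}\le2.\tag{4}$$

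### B. Lower bound on the crossing time

Call a line $u$ *$(F,A)$-stable* if $H_F(u')\ge H_F(u)$ for all $u'\ge u$ with $|u'-u|\le A$.

*If some line $u\le N/2$ is $(2f,A)$-stable, with $A$ an integer and $1\le A\le N^2/4$, then*

$$T\ln\tau\ge\varepsilon(A-1)/4.\tag{5}$$

To prove this, start the wall at $\mathbf u=(u,\dots,u)$ and impose $\mathbf u$ as a floor. This only shortens the crossing. To cross, the wall must enter the set $\mathcal B$ where $\max_z|u'_z-u|=A$.

For $\mathbf u'\in\mathcal B$, let $Z_c$ be the set of layers in which $c$ lies between $u$ and $u'_z$. Stability at force $2f$ gives $H_f(u'_z)-H_f(u)\ge f|u'_z-u|$. Since $\phi(n)\ge\gamma|n|$,

$$\mathcal H(\mathbf u')-\mathcal H(\mathbf u)\ge\sum_ce(Z_c)\ge\frac{\varepsilon A}4+\frac12\sum_ce(Z_c).$$

The last step holds because at least $A$ of the sets $Z_c$ are nonempty.

Let $\pi$ be the Gibbs measure restricted to $\mathbf u'\ge\mathbf u$ and $\max_z|u'_z-u|\le A$. By (4), $\pi(\mathcal B)/\pi(\mathbf u)\le2e^{-\beta\varepsilon A/4}$. In equilibrium, the restricted dynamics enters $\mathcal B$ at mean rate at most $2N^2\pi(\mathcal B)$. Starting from $\mathbf u$, the probability of entering by time $t$ is therefore at most $4N^2t\,e^{-\beta\varepsilon A/4}$. Hence $\tau\ge e^{\beta\varepsilon A/4}/(16N^2)$, which with (3) gives (5).

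### C. Upper bound on the crossing time

An upper bound must allow for the wall falling back. We measure this tendency by the *excess* of a line,

$$D(u)=H_{f/2}(u)-\min_{\omega\le u}H_{f/2}(\omega).$$

A line with $D=0$, such as the lowest line, will be called a *record*.

A *route* is a sequence of walls from the lowest one to one that has crossed, with two properties. Each wall either lies below its predecessor or is obtained from it by adding one cell in one layer. In each wall, adjacent layers differ by at most one cell at every $x$.

*If a route has at most $N^6$ additions, and all its walls satisfy*

$$\sum_zD(u_z)+2\gamma\sum_z|u_{z+1}-u_z|\le Q,$$

*then*

$$T\ln\tau\le Q+\lambda+f+3\gamma.\tag{6}$$

Consider an addition $\mathbf a\to\mathbf b$. By no-passing, the mean time to get above $\mathbf b$ from any wall above $\mathbf a$ is at most the mean time from $\mathbf a$ to $\mathbf b$ under the ceiling $\mathbf b$. Kac's formula for the return time to $\mathbf b$ bounds the latter by $1/[\pi(\mathbf b)\kappa]$. Here $\pi$ is now the Gibbs measure below $\mathbf b$, and $\kappa\ge e^{-\beta(\lambda+f+2\gamma)}$ is the rate of the move $\mathbf b\to\mathbf a$.

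For $\mathbf u'\le\mathbf b$, let $Z_c$ be the set of layers in which $c$ lies between $u'_z$ and $b_z$. We have

$$H_f(u'_z)-H_f(b_z)\ge-D(b_z)+\tfrac f2|b_z-u'_z|,$$

and, by the triangle inequality,

$$\sum_z|u'_{z+1}-u'_z|\ge\sum_c|\partial Z_c|-\sum_z|b_{z+1}-b_z|.$$

The coupling energy of $\mathbf b$ is exactly $\gamma\sum_z|b_{z+1}-b_z|$. Thus $\mathcal H(\mathbf u')-\mathcal H(\mathbf b)\ge-Q+\sum_ce(Z_c)$, and (4) gives $1/\pi(\mathbf b)\le2e^{\beta Q}$.

Downward steps of the route take no time. Summing over the additions with the strong Markov property, and using $T\ln(2N^6)\le\gamma$, proves (6).

### D. Two routes through the film

We first record how the excess changes when a line is raised. Equation (1) implies, for any lines $r$ and $\omega$,

$$H_{f/2}(\omega\vee r)\le H_{f/2}(\omega)+D(r).\tag{7}$$

Suppose $s\ge r$ differs from $r$ at no more than $n$ positions. If $\omega\le s$, then $\omega\vee r$ lies below $s$ and differs from it only at those positions. So $H_{f/2}(s)\le H_{f/2}(\omega\vee r)+\lambda n$, and

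$$D(s)\le D(r)+\lambda n.\tag{8}$$

*Rigid motion.* Suppose a single line has a route with $D\le B$ and at most $N^5$ additions. Perform each addition in layers $1,\dots,h$ successively, and each downward step in all layers at once. This gives a route with

$$Q\le hB+2\gamma.\tag{9}$$

*Motion by a staircase.* Suppose an increasing sequence of records leads from the lowest line across the sample, with consecutive records $r\le r'$ satisfying $|r'-r|\le A$. Define $s_i=r\vee(r'-2i)$ for $i\ge0$, and $s_i=r'$ for $i<0$.

As the integer $t$ increases, the wall $u_z=s_{z-t}$ passes from $(r,\dots,r)$ to $(r',\dots,r')$. To increase $t$ by one, raise the layers cell by cell in the order $z=h,\dots,1$. Adjacent layers then always differ by at most one cell at each $x$. The layers also remain ordered, so $\sum_z|u_{z+1}-u_z|\le A$.

Let $n_i$ count the positions where $s_i\ne r$, so that $\sum_{i\ge0}n_i=|r'-r|$. By (8), the layer being raised has excess at most $\lambda n_0$. Among the other layers, each index $i\ge1$ occurs at most once and contributes at most $\lambda n_i$. Indices $i\le0$ contribute nothing. The full route has at most $2N^3$ additions, and

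$$Q\le(\lambda+2\gamma)A,\tag{10}$$

independently of $h$.

If a record $r$ is not $(f/2,A)$-stable, the minimizer of $H_{f/2}$ within area $A$ above it is a higher record, by (7). Equations (5) and (10) therefore bound the thick film barrier from both sides by the area needed to unpin a line, at forces $2f$ and $f/2$ respectively. This holds for any distribution of the defects.

## V. Domain wall creep in a random columnar potential

From now on $\lambda=C_0\ln N$, with $C_0$ a large constant, and $f$ is small. The symbols $C$, $c$ and $\asymp$ involve constants independent of $f$, $N$, $h$ and $T$.

### A. Energy of optimal paths

A *path* is a segment of a line, without the restriction to nonnegative heights. Its cost $\mathcal E$ is the sum of $2-w$ over its sites, omitting the first. Let $G(p,q)$ be the least cost of a path from $p$ to $q=p+(k,\delta)$, where $|\delta|\le k$.

We use a known estimate for the maximal weight $\Lambda_{a,b}$ of a directed path across an $a\times b$ rectangle of exponential variables. For $1\le a/b\le100$ and $t>0$,

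$$\mathbb P\big(|\Lambda_{a,b}-(\sqrt a+\sqrt b)^2|\ge ta^{1/3}\big)\le Ce^{-ct}.$$

This follows from Johansson's identification of $\Lambda_{a,b}$ with the largest eigenvalue of a complex Wishart matrix [10] and Theorem 2 of Ledoux and Rider [11]. Deviations much larger than the mean are covered by a union bound over paths.

In our coordinates the rectangle has sides $1+(k\pm\delta)/2$. For $|\delta|\le0.98k$, the cost $G$ is therefore centered at $k-\sqrt{k^2-\delta^2}+O(1)$, and

$$\frac{\delta^2}{2k}\le k-\sqrt{k^2-\delta^2}\le\frac{\delta^2}{2k}+\frac{\delta^4}{2k^3}.$$

For steeper directions, enlarging the rectangle to aspect ratio 100 bounds $G$ below by $0.79k$, up to the same fluctuations.

A union bound now shows that, with probability at least $1-N^{-2}$, we have $w\le\lambda$ and

$$G(p,q)\ge\frac{\delta^2}{2k}-\lambda k^{1/3},\tag{11}$$

$$G(p,q)\le\frac{\delta^2}{2k}+\lambda k^{1/3}\qquad\text{if }|\delta|\le k^{5/6},\tag{12}$$

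for all sites with $|y|\le3N$ and all $k\le N/2$. We work on this event.

### B. Shape of a bulge

Let $x,y,L$ be even, with $0\le y\le2N$ and $\lambda^4\le L\le N/2$. Set

$$W_L=K\lambda^{1/2}L^{2/3},\qquad F_L=8W_L/L^2.$$

A *bulge* of length $L$ at level $y$ is a path $g$ from $(x,y)$ to $(x+L,y)$ minimizing $\mathcal E(g)-\frac12F_L\sum(g-y)$.

*If the integer $K\ge2$ is a sufficiently large constant, every bulge satisfies*

$$|g(x+tL)-y-2W_L\,t(1-t)|\le W_L/10,\qquad0\le t\le1.\tag{13}$$

In particular $g\le y+W_L$ everywhere, and $g\ge y+W_L/4$ on the middle half of the interval.

For the proof, write $\hat g(t)=[g(x+tL)-y]/W_L$ for any path with these endpoints. Cut the interval into $K$ nearly equal blocks. Let $\psi$ interpolate $\hat g$ linearly through the ends of the blocks and through a maximum and a minimum of $g$ in each block.

On each block $\psi$ and $\hat g$ have the same range. By the Cauchy–Schwarz inequality, both the length of this range and $\sup|\hat g-\psi|$ are at most $\sqrt{2/K}\,\|\psi'\|_2$. Applying (11) to the at most $3K$ pieces gives

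$$\frac L{W_L^2}\,\mathcal E(g)\ge\frac12\|\psi'\|_2^2-\frac3K.\tag{14}$$

In units of $W_L^2/L$, the quantity minimized by a bulge is thus at least

$$\mathcal J(\psi)-CK^{-1/2}(1+\|\psi'\|_2),\qquad\mathcal J(\psi)=\int_0^1\big(\tfrac12\psi'^2-4\psi\big)\,dt.$$

With $\psi_0=2t(1-t)$, one has $\mathcal J(\psi)-\mathcal J(\psi_0)=\frac12\|\psi'-\psi_0'\|_2^2$.

As a trial path, take the sites nearest to the parabola $y+W_L\psi_0$ at the ends of the blocks and join them optimally. Since $L\ge\lambda^4$, Eq. (12) applies. It bounds the rescaled cost by $\frac12\|\psi_0'\|_2^2+C/K$. By (14), the interpolant of this trial path has bounded $\|\psi'\|_2$, so the rescaled path stays within $CK^{-1/2}$ of $\psi_0$. The minimum is therefore at most $\mathcal J(\psi_0)+CK^{-1/2}$.

Comparing the two bounds gives $\|\psi'-\psi_0'\|_2\le CK^{-1/4}$ for a bulge. This proves (13).

### C. Advancing a line

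Let a line $r$ satisfy $r\ge y$ on the interval of a bulge $g$ at level $y$. Write $r\vee g$ for the line obtained by taking the maximum on that interval. By (13), $|r\vee g-r|\le LW_L/2$.

For $\omega\le r\vee g$, put $\omega'=\omega\vee r$. The path $\omega'\wedge g$ has the same endpoints as $g$. The optimality of $g$ and (1) then give $H_{F_L}(r\vee g)\le H_{F_L}(\omega')$. Together with (7), this yields

$$D(r\vee g)\le D(r)+(F_L-f/2)_+\frac{LW_L}2\le D(r)+4K^2\lambda L^{1/3}.\tag{15}$$

Choose a multiple of four $L_0\in[\lambda^4,2\lambda^4]$ and let $L_j=1000^jL_0$. Let $L_*$ be the first of these lengths with $F_{L_*}\le f/2$. Then $L_*\asymp\lambda^{3/8}f^{-3/4}\ll N$.

Starting from the lowest line, add the bulges of length $L_*$ at all even positions, first at level 0, then at level 2, and so on up to level $N$. By (13), each row lifts the whole line above the next level. There are at most $N^2$ bulges, and by the first inequality in (15) every resulting line is a record. Thus (10) applies with

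$$A=L_*W_{L_*}/2\le C\lambda^{9/8}f^{-5/4}.\tag{16}$$

For rigid motion we also need the excess *while* a bulge is being added. We build each bulge from smaller ones, in the spirit of the hierarchical barrier bounds of Mikheev, Drossel and Kardar [12].

*Let $g$ be a bulge at level $y$ on $[x,x+L_j]$, and suppose $r\ge y$ on $[x-L_j,x+2L_j]$. Then $r\vee g$ can be reached from $r$ by downward steps and at most $L_j^3$ additions, with excess at most $D(r)+B_j$, where*

$$B_0=\lambda L_0,\qquad B_j=B_{j-1}+C\lambda L_j^{1/3}.$$

For $j=0$, add the cells one at a time and use (8).

For $j\ge1$, write $L'=L_{j-1}$ and $W'=W_{L'}$. Suppose the current line is at or above an even level $y'$ on an interval $[a,b]$. Using the induction hypothesis, add the bulges of length $L'$ at level $y'$ with left ends

$$a+L',\quad a+\tfrac32L',\quad\dots,\quad b-2L'.$$

Their middle halves cover $[a+2L',b-2L']$. On that interval the line is now above an even level between $y'+W'/5$ and $y'+W'/4$.

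Start from $[x-L_j,x+2L_j]$ at level $y$, and repeat this 500 times. The line ends above $y+100W'=y+W_{L_j}$ on $[x,x+L_j]$, hence above $r\vee g$. Finish with a downward step to $r\vee g$. At most $3\times10^6$ smaller bulges were used, each increasing the excess by at most the amount in (15). This completes the induction. In our application all levels stay below $N+CW_{L_*}\le2N$.

Applying this to the bulges of length $L_*$ gives a route for one line with at most $N^5$ additions and

$$B\le2\lambda^5+C\lambda L_*^{1/3}\le C\lambda^{9/8}f^{-1/4}.\tag{17}$$

The last step uses $\ln N\le f^{-1/20}$. Combining (6), (9), (10), (16) and (17), we find

$$T\ln\tau\le C\min\big(\lambda^{9/8}hf^{-1/4},\ \lambda^{17/8}f^{-5/4}\big).$$

For small $f$ this implies the upper bound in (2).

### D. Local traps

For the lower bound we must find a stable line. Fix small constants $c_1,c_2$, to be specified below, and define

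$$L=\Big(\frac{c_1}{\lambda f}\Big)^{3/4},\qquad Y=W_{3L},\qquad m=\frac{L^{2/3}}\lambda,\qquad\ell=\frac{c_2L}{\lambda^3},$$

each rounded up to an even integer. For small $f$ we have $\lambda^{10}\le L\ll N$. Choose even positions $x_i$ around the sample with spacings between $L$ and $2L$. Put $p_i^\pm=(x_i\pm L,3Y)$ and, for even $y$,

$$\Phi_i(y)=G\big(p_i^-,(x_i,y)\big)+G\big((x_i,y),p_i^+\big).$$

*Outside a further event of probability at most $N^{-2}$, every $i$ has an even height $y_i\in[Y,2Y-4m]$ such that*

$$\Phi_i(y)\ge\Phi_i(y_i)+\sqrt m\qquad\text{for }y_i+m\le y\le y_i+4m.\tag{18}$$

The proof uses the standard comparison with stationary last passage percolation [13]. Let $S(y)$, for even $y$, be a two-sided random walk independent of the defects. Its steps are $\eta-\eta'$, where $\eta,\eta'$ are independent exponentials of rates $\rho$ and $1-\rho$. Then

$$S^-(y)=\min_{y'}\big[S(y')+G\big((x_i-L,y'),(x_i,y)\big)\big]$$

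has increments with the same joint law as those of $S$. This is the Burke property. It follows, one value of $x$ at a time, because $(w+\xi_+,w+\xi_-)$ has the law of $(\eta,\eta')$ when $\xi_\pm$ are the positive and negative parts of $\eta-\eta'$.

Choose $\rho$, which is close to $1/2$, so that $S$ has mean slope $-4Y/L$. By Bernstein's inequality, outside an event of probability $N^{-4}$,

$$|S(y+\delta)-S(y)+4Y\delta/L|\le\sqrt{\lambda|\delta|}+\lambda$$

for all $y\in[Y,2Y]$ and $|\delta|\le L$.

Fix such a $y$ and write $y'=y+tY$. Subtract $S(y)$ from the bracket defining $S^-$, and measure it in units of $Y^2/L\ge4K^2\lambda L^{1/3}$. By (11) it is at least $t^2/2-4t-(1+|t|)/10$, which is at least $-6.3$ for $t\le2$. By (12) it is at most $-7.5$ at $t=4$. Hence the minimizer satisfies $y'\ge3Y$.

Now take $y<\tilde y$ in $[Y,2Y]$, and let $p'=(x_i-L,y')$ be the minimizer for $y$. The optimal paths from $p_i^-$ to $(x_i,\tilde y)$ and from $p'$ to $(x_i,y)$ must meet. Exchanging their final parts gives, with $x_i$ suppressed,

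$$G(p_i^-,\tilde y)-G(p_i^-,y)\ge G(p',\tilde y)-G(p',y)\ge S^-(\tilde y)-S^-(y).$$

Repeat this from the right, with an independent initial walk and independent copies of the weights at $x=x_i$. Outside an event of probability $N^{-4}$, these copies are at most $\lambda$ on $[Y,2Y]$, so they change the increments by at most $\lambda$. We obtain a walk $S^+$, independent of $S^-$, with

$$\Phi_i(\tilde y)-\Phi_i(y)\ge X(\tilde y)-X(y)-\lambda,\qquad X=S^-+S^+.$$

The steps of $X$ are independent, with variance close to 16 and mean $-16Y/L=O(m^{-1/2})$. Consider a window $[y_*,y_*+4m]$. By the invariance principle, the probability that $X(y)-X(y_*)\ge2\sqrt m$ throughout $[y_*+m,y_*+4m]$ is at least a positive constant.

The interval $[Y,2Y]$ contains at least $c\lambda^{3/2}$ non-overlapping windows. All of them fail with probability at most $e^{-c\lambda^{3/2}}\le N^{-4}$. Since $\sqrt m\ge\lambda$, a union bound over $i$ proves (18).

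### E. A pinned line

We now join the traps into one line. It plays the role of the stationary supersolutions used in proofs of zero temperature pinning [14].

Let $I_i=[x_i,x_i+\ell]$. Call a line *admissible* if, for every $i$, its height is at most $y_i+3m$ at some point of $I_i$. There are finitely many admissible lines, and any line below an admissible one is admissible. Let $u$ minimize $H_{2f}$ among them. We show that $u$ satisfies the constraints with room to spare.

First, $u\le3Y$. At or next to each $I_i$, choose an even position where $u\le2Y$. Between two consecutive such positions, take the bulge $g$ at level $2Y$. Its length lies between $L/2$ and $3L$, so its force $F$ exceeds $2f$. By (13), $0<g\le3Y$. The optimality of $g$ and (1) give $H_F(u\wedge g)\le H_F(u)$, that is,

$$H_{2f}(u\wedge g)\le H_{2f}(u)-(F-2f)\,|u-u\wedge g|.$$

Since $u\wedge g$ is admissible, we conclude that $u\le g\le3Y$.

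Next fix $i$, and let $V$ be the path of cost $\Phi_i(y_i)$ from $p_i^-$ through $(x_i,y_i)$ to $p_i^+$. If one of its arms deviates by $\sigma$ from its chord, (11) and (12) give $2\sigma^2/L\le3\lambda L^{1/3}$. Thus $\sigma<Y/2$, so $V>0$ and $u\wedge V$ is an admissible line.

The path $\hat u=u\vee V$ runs from $p_i^-$ to $p_i^+$, and $|\hat u-V|\le3LY$. The minimality of $u$ and (1) give

$$\mathcal E(\hat u)\le\Phi_i(y_i)+6fLY<\Phi_i(y_i)+\sqrt m.\tag{19}$$

The second inequality fixes $c_1$, since $fLY\le Cc_1\sqrt m$.

By (12) and (19), both $V$ and $\hat u$ cost at most $C\lambda L^{1/3}$. On the other hand, by (11), a path from $p_i^-$ to $p_i^+$ whose height varies by more than $m$ on $I_i$ costs at least

$$\frac{m^2}{2\ell}-3\lambda(2L)^{1/3}\ge\Big(\frac1{4c_2}-4\Big)\lambda L^{1/3}.$$

For small $c_2$, therefore, $V$ and $\hat u$ each vary by at most $m$ on $I_i$.

It follows that $V\le y_i+m$ on $I_i$. By admissibility of $u$, the path $\hat u$ is at most $y_i+3m$ somewhere on $I_i$, so $\hat u(x_i)\le y_i+4m$. Since $\Phi_i(\hat u(x_i))\le\mathcal E(\hat u)$, Eqs. (18) and (19) force $\hat u(x_i)<y_i+m$. Hence

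$$u\le y_i+2m\quad\text{on all of }I_i.$$

A line $u'\ge u$ that is not admissible must exceed $u$ by more than $m$ throughout some $I_i$. Consequently $u$ is $(2f,A)$-stable with

$$A=m\ell/2\asymp\lambda^{-21/4}f^{-5/4}.$$

We have $u\le3Y\le N/2$ and $A\le N^2/4$, so (5) gives $T\ln\tau\ge c\,\varepsilon\lambda^{-21/4}f^{-5/4}$. For small $f$ this is the lower bound in (2), and the proof is complete.

## VI. Domain wall dynamics in irradiated films

For point disorder, a wall is expected to become one-dimensional when its creep nucleus outgrows the film [3,5]. Columnar defects change this criterion. The in-plane length of the nucleus is about $f^{-3/4}$, yet (2) shows that the wall behaves as a line up to the much larger thickness $\gamma/f$. Like the Miller–Weinreich nucleus length, this thickness is a step energy divided by the driving force.

Reference [3] estimates the Miller–Weinreich length as 53–710 nm, and its irradiated films are 51–116 nm thick. This suggests that they lie near the crossover or on its thin side. The measured decrease of $\mu$ toward $1/4$ is then in the expected direction. The comparison is only qualitative, because the tracks are about 50 nm apart, comparable to the domain radii.

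A sharper test would vary the thickness at a fixed, high density of tracks. According to (2), the activation energy first grows linearly with $h$ and then saturates, and the crossover field scales as $1/h$. In thick samples the same defects should *raise* $\mu$ above one.

The proof has definite limits. It concerns finite samples under condition (3), which is restrictive for very thin films, and it does not determine the logarithmic factors. Section V uses the exponential distribution of the defect depths. Point disorder, long-range dipolar forces and a-axis inclusions are not included. Since columnar disorder is believed to generate a step energy by itself [7], we expect the exponent $5/4$ for continuous walls too, but we have not proved this.

## VII. Conclusion

We have proved that, in a lattice model of a film with columnar defects, the creep barrier is $f^{-5/4}\min(fh,\gamma)$ up to logarithms, uniformly in the thickness. Both regimes are governed by the area $f^{-5/4}$ that a pinned line must sweep in order to advance. Thin films move rigidly across their thickness and have $\mu=1/4$. Thick films nucleate a staircase, whose energy is proportional to this area, and have $\mu=5/4$.
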